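# A short proof of the Berry–Esseen theorem for bias-corrected least squares beyond $d=o(\sqrt n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Kuchibhotla and Rinaldo proved a Berry–Esseen bound for a bias-corrected, sandwich-studentized least squares contrast in misspecified linear regression. Their bound remains informative when the dimension $d$ is much larger than $\sqrt n$. We give a short, self-contained proof. It uses no matrix concentration inequality and no empirical process theory: every tail bound is Markov's inequality applied to a moment of order at most four. The proof gives the stronger bound $C(n^{-1/3}+\sqrt{d/n}+d^{3/2}/n)$, with no logarithms, under eight moments of the covariates.

## 1. Introduction

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a square-integrable pair $(X,Y)\in\mathbb R^d\times\mathbb R$, with $\Sigma=\mathbb E XX^\top$ invertible. For $c\neq0$ put
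$$
\beta=\Sigma^{-1}\mathbb E[XY],\qquad \varepsilon=Y-X^\top\beta,\qquad \Omega=\mathbb E[\varepsilon^2XX^\top],\qquad \sigma_c^2=c^\top\Sigma^{-1}\Omega\Sigma^{-1}c .
$$
No linear model is assumed, so we know only that $\mathbb E[\varepsilon X]=0$.

Let $S=n^{-1}\sum_iX_iX_i^\top$, let $\hat\beta$ be the least squares estimator, and let $\hat\varepsilon_i=Y_i-X_i^\top\hat\beta$. The bias-corrected estimator of [1] and the sandwich variance estimator are
$$
\hat\beta_{\rm bc}=\hat\beta+\frac1{n^2}\sum_{i=1}^n (X_i^\top S^{-1}X_i)\,S^{-1}X_i\hat\varepsilon_i,
\qquad
\hat\sigma_c^2=\frac1n\sum_{i=1}^n(c^\top S^{-1}X_i)^2\hat\varepsilon_i^2 .
$$
We study
$$
T_c=\sqrt n\,c^\top(\hat\beta_{\rm bc}-\beta)/\hat\sigma_c ,
$$
defined arbitrarily if $S$ is singular or $\hat\sigma_c=0$. Throughout, $|\cdot|$ is the Euclidean norm of a vector or the **Frobenius** norm of a matrix, $\|\cdot\|_{\rm op}$ is the operator norm, and $\|\cdot\|_p$ is the $L^p$ norm.

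### Previous results

The main theorem of Chang, Kuchibhotla and Rinaldo is the following.

**Theorem A** ([1, Theorem 5]). *Suppose that $\|u^\top\Sigma^{-1/2}X\|_{q_x}\le K_x$ for all unit vectors $u$, that $\|\varepsilon\|_q\le K_y$, and that the eigenvalues of $\Sigma^{-1/2}\Omega\Sigma^{-1/2}$ lie in $[\underline\lambda,\overline\lambda]\subset(0,\infty)$. Suppose also that*
$$
q_x\ge8,\qquad \frac1{q_x}+\frac1q\le\frac14,\qquad \frac3{q_x}+\frac1q\le\frac12,\qquad d+4\log(2n)\le \frac n{(18K_x)^2}.
$$
*Then*
$$
\sup_{c\ne0}\sup_t\big|\mathbb P(T_c\le t)-\Phi(t)-\kappa_c\Phi'''(t)\big|\le\epsilon_{n,d}+\eta_{n,d}.
$$

The coefficient $\kappa_c$ is recalled in Section 7. The right side is a constant, depending on the parameters in the assumptions, times a sum of fourteen nonnegative terms. Four of them are
$$
n^{-1/3},\qquad \sqrt{\frac{d+\log 2n}n},\qquad \frac{d^{3/2}\log 2n}{n},\qquad \Big(\frac{d\log^3 2n}{n^{4/5-8/(5q_x)}}\Big)^{5q_x/(2q_x+8)}. \tag{1}
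$$
At $q_x=8$ the last term forces $d=o(n^{3/5})$. For $q_x\ge12$ and $q\ge6$, [1, Corollary 2] reduces the bound to $n^{-1/3}+\sqrt{d/n}+d^{3/2}/n$, up to logarithmic factors.

The proof in [1] uses the universality theorem of Brailovskaya and van Handel, Oliveira's lower-tail bound, Tropp's matrix inequalities, a theorem of Guédon and Rudelson, the Einmahl–Li inequality, and the adjusted normal approximation in [6]. It treats the bias estimate and the variance estimate separately, by expansions into seven and eight terms.

I know of no other proof of Theorem A. Related results concern other estimators or other models:

- Uncorrected least squares is treated in [2] for $d=o(\sqrt n)$, up to logarithms. Its bias in high dimensions was studied by Mammen [10].
- Lei and Ding [5] study a bias correction for regression adjustment in randomized experiments.
- Lin, Su, Mou, Ding and Wainwright [3] reach the scale $d\approx n^{2/3}$ for jackknifed $Z$-estimators under sub-exponential tail conditions.
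- Chang and Kuchibhotla [4] reach $d\log^2(en)=o(n)$ with a cross-fitted estimator of growing order.

### What is new

**Theorem 1.** *Let $c\ne0$ and $0<\sigma_c<\infty$. Suppose that for all unit vectors $u$,*
$$
\|u^\top\Sigma^{-1/2}X\|_8\le K,\qquad \|\varepsilon\,u^\top\Sigma^{-1/2}X\|_4\le K\,\frac{\sigma_c}{|\Sigma^{-1/2}c|}. \tag{H}
$$
*Then, for all $n$ and $d$, with $C$ depending only on $K$,*
$$
\sup_t|\mathbb P(T_c\le t)-\Phi(t)|\le C\Big(n^{-1/3}+\sqrt{\frac dn}+\frac{d^{3/2}}n\Big).
$$

Theorem 1 implies Theorem A for all admissible parameters (Section 7). It removes the logarithms and all terms depending on $q_x$ and $q$. In particular, it gives the whole range $d=o(n^{2/3})$ already at $q_x=8$. The intermediate Theorems 1–4 of [1] are neither used nor reproved.

The main contribution is the proof, which rests on three observations.

1. **A sharp bound on $\|S-I\|_{\rm op}$ is unnecessary.** After whitening, we need only $\|S-I\|_{\rm op}\le1/2$. The rates come from Euclidean norms of averages.
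2. **Chebyshev's inequality is enough.** The squared norm of such an average concentrates well enough for the failure probability that the theorem allows.
3. **The bias and variance estimates are the same problem.** Each is an empirical inner product of two estimated functions, and one short lemma handles both.

As in [1], the correction cancels the diagonal of a quadratic term and leaves a $U$-statistic. We also prove the classical normal approximation needed for that statistic. The only result quoted is the list of standard properties of the solution of Stein's equation.

## 2. Normalization and notation

The statistic $T_c$ and hypothesis (H) are unchanged if we replace $(X,c)$ by $(\Sigma^{-1/2}X,\Sigma^{-1/2}c)$, or multiply $c$ or $Y$ by a positive number. So we assume
$$
\Sigma=I,\qquad |c|=1,\qquad \sigma_c=1 .
$$
Constants $C$ depend only on $K$. Set
$$
r=\max\{n^{-1/3},\sqrt{d/n}\},\qquad \delta=r+\sqrt n\,r^3 .
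$$
Since $\sqrt n\,r^3=\max\{n^{-1/2},d^{3/2}/n\}$, it suffices to prove the bound $C\delta$. We may assume $\delta\le1$, and then $d\le n$. All comparisons of rates below follow from
$$
d/n\le r^2,\qquad 1/n\le r^3,\qquad r\le\delta\le 1,\qquad nr^6\le\delta^2 . \tag{2}
$$

For a random scalar, vector or matrix $W$ and a number $x>0$, write
$$
W\prec x\quad\text{if}\quad \mathbb P(|W|>Cx)\le C\delta\ \text{ for some }C .
$$
Such bounds can be added and multiplied, whatever the dependence between the variables. By Markov's inequality, for $k=1,2$,
$$
\mathbb E|W|^k\le Cx^k\delta\quad\Longrightarrow\quad W\prec x . \tag{3}
$$

If $Z$ is a function of one observation, $Z_i$ is its value at the $i$th observation. We write $\bar Z=\mathbb E_nZ=n^{-1}\sum_iZ_i$, and use $\mathbb E_n$ in the same way for any array indexed by $i$. The symbol $\sum_{\ne}$ denotes a sum over distinct indices.

Let $h$ be a scalar or vector function of $k$ observations that is *degenerate*: it has mean zero in each argument when the others are fixed. Terms with different index sets are then orthogonal, so
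$$
\mathbb E\Big|n^{-k}\sum_{\ne}h_{i_1\dots i_k}\Big|^2\le k!\,n^{-k}\,\mathbb E|h_{1\dots k}|^2 . \tag{4}
$$

We use the following functions of one observation:
$$
\xi=c^\top X,\qquad \psi=\xi\varepsilon,\qquad \ell=|X|^2/d,
$$
$$
G=\varepsilon X,\qquad A=XX^\top-I,\qquad V=Ac=\xi X-c .
$$
Here $\psi,G,A,V$ have mean zero, $\mathbb E\psi^2=1$, and $S=I+\bar A$.

Call a function $Z$ of one observation, with values in a Euclidean space of any dimension, **tame** if
$$
\mathbb E\langle u,Z\rangle^2\le C|u|^2\ \text{ for all }u,\qquad \mathbb E|Z|^4\le Cd^2 .
$$
We claim that
$$
\varepsilon X,\ \ \xi X,\ \ XX^\top/\sqrt d\ \text{ are tame},\qquad \|\psi\|_4+\|\ell\|_4\le C . \tag{5}
$$
For $Z=\varepsilon X$ or $Z=\xi X$, hypothesis (H) gives $\|u^\top Z\|_4\le C|u|$. Summing over coordinates gives $\||Z|^2\|_2\le Cd$. This covers $\varepsilon X$, $\xi X$ and $\psi=c^\top G$.

For a fixed matrix $B$, summing over its rows gives $\||BX|^2\|_4\le K^2|B|^2$. Hence $\|\ell\|_4\le K^2$, $\mathbb E|XX^\top|^4\le K^8d^4$, and
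$$
\mathbb E\langle B,XX^\top\rangle^2\le\mathbb E\big[|X|^2|BX|^2\big]\le K^4d\,|B|^2 .
$$
This proves (5). Centering preserves tameness, so $V$ and $A/\sqrt d$ are tame too.

## 3. Averages and plug-in averages

**Lemma 2.** *Let $Z$ be tame, and let $f$ be a scalar function of one observation with $\|f\|_4\le C$. Then:*

*(a) $\bar Z-\mathbb EZ\prec r$, and $\mathbb E|\bar Z-\mathbb EZ|^4\le Cr^4$;*

*(b) $\mathbb E_n[fZ]\prec1$, and $\mathbb E_nf^2-\mathbb Ef^2\prec r$;*

*(c) $\sup_{|u|=1}\mathbb E_n\langle u,Z\rangle^2\prec1/r$.*

*Proof.* (a) We may assume $\mathbb EZ=0$. Then
$$
|\bar Z|^2=n^{-1}\mathbb E_n|Z|^2+n^{-2}\sum_{\ne}\langle Z_i,Z_j\rangle
$$
has mean at most $Cd/n\le Cr^2$. Tameness gives $\mathbb E\langle Z_1,Z_2\rangle^2\le C\,\mathbb E|Z|^2\le Cd$. So by (4) and (2),
$$
\operatorname{Var}|\bar Z|^2\le C(d^2/n^3+d/n^2)\le Cr^5\le Cr^4\delta .
$$
Both claims follow, the first by (3).

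(b) By Cauchy–Schwarz, $|\mathbb E[fZ]|=\sup_{|u|=1}\mathbb E[f\langle u,Z\rangle]\le C$. Moreover,
$$
\mathbb E\big|\mathbb E_n[fZ]-\mathbb E[fZ]\big|^2\le \mathbb E[f^2|Z|^2]/n\le Cd/n\le C\delta,
$$
and $\operatorname{Var}(\mathbb E_nf^2)\le C/n\le Cr^2\delta$. Apply (3).

(c) View $Z$ as a column vector. The supremum is at most $C+|\mathbb E_nZZ^\top-\mathbb EZZ^\top|$. This Frobenius norm has second moment at most $Cd^2/n\le Cnr^4\le C\delta/r^2$. Apply (3). ∎

Say that a random array $(\hat f_i)_{i\le n}$ **tracks** a scalar function $f$ of one observation if $\|f\|_4\le C$ and
$$
\hat f_i=f_i+\langle\theta,Z_i\rangle+\rho_i,\qquad\text{with } Z\text{ tame},\quad\theta\prec r,\quad\mathbb E_n\rho^2\prec r^2 .
$$
The vector $\theta$ and the remainders $\rho_i$ may depend on the whole sample in any way.

**Lemma 3 (plug-in lemma).** *If $\hat f$ tracks $f$ and $\hat g$ tracks $g$, then $\mathbb E_n[\hat f\hat g]-\mathbb E_n[fg]\prec r$.*

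*Proof.* By Lemma 2(b),
$$
|\mathbb E_n[g(\hat f-f)]|\le|\theta|\,|\mathbb E_n[gZ]|+(\mathbb E_ng^2)^{1/2}(\mathbb E_n\rho^2)^{1/2}\prec r .
$$
By Lemma 2(c),
$$
\mathbb E_n(\hat f-f)^2\le2\,\mathbb E_n\langle\theta,Z\rangle^2+2\,\mathbb E_n\rho^2\prec r^2\cdot r^{-1}+r^2\le 2r .
$$
The same bounds hold with $f$ and $g$ exchanged. Now average the identity
$$
\hat f\hat g-fg=g(\hat f-f)+f(\hat g-g)+(\hat f-f)(\hat g-g),
$$
and apply Cauchy–Schwarz to the last term. ∎

## 4. The inverse Gram matrix

**Lemma 4.** $\mathbb P(\|S-I\|_{\rm op}>1/2)\le C\delta$.

*Proof.* Expand $\mathbb E\operatorname{tr}\bar A^4=n^{-4}\sum_{i,j,k,l}\mathbb E\operatorname{tr}(A_iA_jA_kA_l)$. A term vanishes if some index occurs exactly once. If all four indices agree, the term is at most $\mathbb E|A|^4\le Cd^4$.

There remain at most $3n^2$ terms with two pairs of indices. Since $\operatorname{tr}(M^2)\le\operatorname{tr}(MM^\top)$ for $M=A_1A_2$, each is at most $\mathbb E\operatorname{tr}(A_1^2A_2^2)=|\mathbb EA^2|^2$. For a unit vector $u$,
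$$
0\le u^\top(\mathbb EA^2)u=\mathbb E[(u^\top X)^2|X|^2]-1\le Cd,
$$
so $|\mathbb EA^2|^2\le Cd^3$. Therefore
$$
\mathbb E\|\bar A\|_{\rm op}^4\le\mathbb E\operatorname{tr}\bar A^4\le C(d^4/n^3+d^3/n^2)\le Cnr^6\le C\delta .
$$
Markov's inequality finishes the proof. ∎

The relation $\prec$ ignores events of probability $C\delta$. From now on, pathwise statements are therefore made on the event $\|S-I\|_{\rm op}\le1/2$, where $S$ and $S^{-1}$ have operator norm at most $2$. Expectations remain unconditional and never involve $S^{-1}$.

**Lemma 5.** *Let $Z$ be $V$ or $G$. Then:*

*(a) $\bar A\bar Z\prec r^2/\sqrt\delta$;*

*(b) $\mathbb E_n(X^\top S^{-1}\bar Z)^4\prec r^2$;*

*(c) $\bar V^\top S^{-1}\bar G-\bar V^\top\bar G\prec r^3$.*

*Proof.* Direct multiplication gives
$$
AG=(d\ell-1)\,\varepsilon X,\qquad AV=(d\ell-2)\,\xi X+c,\qquad VG^\top=\psi XX^\top-cG^\top .
$$
So (5) and Lemma 2(b) yield
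$$
\mathbb E_n[AG]\prec d,\qquad\mathbb E_n[AV]\prec d,\qquad\mathbb E_n[VG^\top]\prec\sqrt d . \tag{6}
$$
Also, conditioning on $A_1$ and applying the tameness of $Z$ to each row of $A_1$,
$$
\mathbb E|A_1Z_2|^2\le C\,\mathbb E|A|^2\le Cd^2 . \tag{7}
$$

(a) Write $\bar A\bar Z=n^{-1}\mathbb E_n[AZ]+n^{-2}\sum_{\ne}A_iZ_j$. By (6), the first term is $\prec d/n\le r^2$. By (4) and (7), the second term has second moment at most $Cd^2/n^2\le Cr^4$. Apply (3).

(b) We separate each observation's own contribution, a simple form of the leave-one-out idea also used in [1]. Put $\bar Z^{(i)}=\bar Z-Z_i/n$. Since $S^{-1}=I-S^{-1}\bar A$,
$$
X_i^\top S^{-1}\bar Z=X_i^\top\bar Z^{(i)}+X_i^\top Z_i/n-X_i^\top S^{-1}\bar A\bar Z .
$$
For every $u$ we have $\sum_i(X_i^\top u)^2\le2n|u|^2$. Hence $|X_i|^2\le2n$ and $\mathbb E_n(X^\top u)^4\le4n|u|^4$. It follows that
$$
\mathbb E_n(X^\top S^{-1}\bar Z)^4\le C\Big\{\frac1n\sum_i(X_i^\top\bar Z^{(i)})^4+\frac{\mathbb E_n|Z|^4}{n^2}+n|\bar A\bar Z|^4\Big\}.
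$$
The vector $\bar Z^{(i)}$ is independent of $X_i$, and it is the conditional mean of $\bar Z$ given the other observations. By (H), Jensen's inequality and Lemma 2(a),
$$
\mathbb E(X_i^\top\bar Z^{(i)})^4\le K^4\,\mathbb E|\bar Z|^4\le Cr^4 .
$$
The second term in braces has mean at most $Cd^2/n^2\le Cr^4$. By (3), the first two terms are therefore $\prec r^2$. By (a) and (2), the third is $\prec nr^8/\delta^2\le r^2$.

(c) Since $S^{-1}=I-\bar A+\bar AS^{-1}\bar A$,
$$
\bar V^\top S^{-1}\bar G-\bar V^\top\bar G=-\bar V^\top\bar A\bar G+(\bar A\bar V)^\top S^{-1}(\bar A\bar G).
$$
By (a), the last term is $\prec r^4/\delta\le r^3$. For the cubic term, inclusion–exclusion over coinciding indices gives
$$
\begin{aligned}
\bar V^\top\bar A\bar G={}&\frac1{n^3}\sum_{\ne}V_i^\top A_jG_k-\frac2{n^2}\mathbb E_n[V^\top AG]\\
&+\frac1n\Big\{\langle\mathbb E_n[AV],\bar G\rangle+\langle\bar V,\mathbb E_n[AG]\rangle+\langle\bar A,\mathbb E_n[VG^\top]\rangle\Big\}.
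\end{aligned}
$$
Each of the three terms is $\prec r^3$:

- By the tameness of $V$ and (7), $\mathbb E(V_1^\top A_2G_3)^2\le Cd^2$. By (4), the first term has second moment at most $Cd^2/n^3\le Cr^7\le Cr^6\delta$.
- By Hölder's inequality, $\mathbb E|V^\top AG|\le\||V|\|_4\,\||A|\|_2\,\||G|\|_4\le Cd^2$. So the second term has absolute mean at most $Cr^4\le Cr^3\delta$.
- Lemma 2(a) gives $\bar V\prec r$, $\bar G\prec r$ and $\bar A\prec\sqrt d\,r$. By (6), the third term is $\prec dr/n\le r^3$. ∎

## 5. Normal approximation of a $U$-statistic

The next lemma is known; see [7] and [6, Theorem 2]. For completeness we prove it by the exchangeable-pair argument of Shao and Zhang [8].

**Lemma 6.** *Let $F=n^{-1/2}\sum_i\psi_i+U$, where $U=\sum_{\ne}h_{ij}$, the scalar kernel $h$ is degenerate, and $\|U\|_2=\gamma$. Then*
$$
\sup_t|\mathbb P(F\le t)-\Phi(t)|\le C(n^{-1/2}+\gamma).
$$

*Proof.* We may assume $\gamma\le1$. Fix $t$, and let $f$ be the bounded, absolutely continuous solution of Stein's equation
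$$
f'(x)-xf(x)=1\{x\le t\}-\Phi(t),
$$
with $f'(t)$ defined by this equation. The functions $|f(x)|$, $|f'(x)|$ and $|xf(x)|$ are at most $1$, and $xf(x)$ is increasing [9, Lemma 2.3]. Thus $H(x)=xf(x)+1\{x>t\}$ is increasing, $|H|\le2$, and $|f'(x)-f'(y)|\le|H(x)-H(y)|$. Integrating gives
$$
|f(x)-f(y)-(x-y)f'(x)|\le(x-y)\big(H(x)-H(y)\big). \tag{8}
$$

Obtain $F^{(i)}$, $U^{(i)}$ and $\psi_i'$ by replacing the $i$th observation with an independent copy. Write
$$
D_i=F-F^{(i)}=\alpha_i+\tau_i,\qquad \alpha_i=(\psi_i-\psi_i')/\sqrt n,\qquad \tau_i=U-U^{(i)} .
$$
Apply (8) at $(x,y)=(F,F^{(i)})$, multiply by $|D_i|$, and take expectations. Since this pair is exchangeable,
$$
\big|\mathbb E[D_if(F)]-\tfrac12\mathbb E[D_i^2f'(F)]\big|\le\mathbb E\big[D_i|D_i|H(F)\big].
$$
Degeneracy gives $\sum_i\mathbb E[\tau_i\mid\text{sample}]=2U$, and so $\sum_i\mathbb E[D_i\mid\text{sample}]=F+U$. Summing over $i$ and using Stein's equation,
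$$
|\mathbb P(F\le t)-\Phi(t)|\le\mathbb E|U|+\mathbb E\Big|1-\tfrac12\sum_iD_i^2\Big|+2\,\mathbb E\Big|\sum_iD_i|D_i|\Big| .
$$

The $\alpha_i$ are independent and symmetric, with $\sum_i\mathbb E\alpha_i^2=2$ and $\sum_i\mathbb E\alpha_i^4\le C/n$. With $\alpha_i$ in place of $D_i$, the last two terms are therefore at most $Cn^{-1/2}$.

This replacement changes each of $D_i^2$ and $D_i|D_i|$ by at most $2|\alpha_i\tau_i|+\tau_i^2$. By exchangeability, $\sum_i\mathbb E\tau_i^2=2\sum_i\mathbb E[U\tau_i]=4\gamma^2$. By Cauchy–Schwarz, the replacement costs at most $C\gamma$ in total. ∎

## 6. Proof of Theorem 1

Put
$$
a=S^{-1}\bar V=c-S^{-1}c,\qquad b=S^{-1}\bar G=\hat\beta-\beta .
$$
By Lemma 2(a), $a\prec r$ and $b\prec r$.

**Step 1: the variance and bias estimates.** Define
$$
\hat\psi_i=(c^\top S^{-1}X_i)\,\hat\varepsilon_i,\qquad \hat\ell_i=X_i^\top S^{-1}X_i/d .
$$
Then $\hat\sigma_c^2=\mathbb E_n\hat\psi^2$ and $c^\top(\hat\beta_{\rm bc}-\hat\beta)=\frac dn\mathbb E_n[\hat\psi\hat\ell]$.

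The array $\hat\psi$ tracks $\psi$. Indeed,
$$
\hat\psi_i=(\xi_i-X_i^\top a)(\varepsilon_i-X_i^\top b)=\psi_i-\big\langle(a,b),(\varepsilon_iX_i,\xi_iX_i)\big\rangle+(X_i^\top a)(X_i^\top b).
$$
The vector $(\varepsilon X,\xi X)\in\mathbb R^{2d}$ is tame. By Cauchy–Schwarz and Lemma 5(b), $\mathbb E_n[(X^\top a)^2(X^\top b)^2]\prec r^2$.

The array $\hat\ell$ tracks $\ell$. Indeed,
$$
\hat\ell_i=\ell_i+\Big\langle\frac{S^{-1}-I}{\sqrt d},\frac{X_iX_i^\top}{\sqrt d}\Big\rangle,
\qquad \frac{|S^{-1}-I|}{\sqrt d}\le\frac{2|\bar A|}{\sqrt d}\prec r .
$$

Apply Lemma 3 to the pairs $(\hat\psi,\hat\psi)$ and $(\hat\psi,\hat\ell)$. Since $\mathbb E_n\psi^2-1\prec r$ and $d/n\le r^2$, we obtain
$$
\hat\sigma_c^2-1\prec r,\qquad c^\top(\hat\beta_{\rm bc}-\hat\beta)-\frac dn\mathbb E_n[\psi\ell]\prec r^3 . \tag{9}
$$

**Step 2: the correction cancels the diagonal.** We have the exact identity
$$
c^\top(\hat\beta-\beta)=(c-a)^\top\bar G=\bar\psi-\bar V^\top S^{-1}\bar G .
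$$
By Lemma 5(c), we may replace $S^{-1}$ by $I$ with an error $\prec r^3$. Since $V^\top G=d\psi\ell-\psi$,
$$
\bar V^\top\bar G=\frac1{n^2}\sum_{\ne}V_i^\top G_j+\frac dn\mathbb E_n[\psi\ell]-\frac{\bar\psi}n .
$$
Here $|\bar\psi|/n\le|\bar G|/n\prec r^3$, and by (9) the correction cancels the middle term up to an error $\prec r^3$. Therefore
$$
\sqrt n\,c^\top(\hat\beta_{\rm bc}-\beta)-F\prec\sqrt n\,r^3\le\delta,
\qquad F:=\sqrt n\,\bar\psi-n^{-3/2}\sum_{\ne}V_i^\top G_j . \tag{10}
$$
By (4) and tameness, the second term of $F$ has second moment at most $2\,\mathbb E(V_1^\top G_2)^2/n\le Cd/n\le Cr^2$. Lemma 6 gives
$$
\sup_t|\mathbb P(F\le t)-\Phi(t)|\le Cr . \tag{11}
$$

**Step 3: studentization.** By (9) and (10), there is $\eta=C\delta$ such that, outside an event of probability at most $\eta$,
$$
|\hat\sigma_c-1|\le\eta,\qquad |\sqrt n\,c^\top(\hat\beta_{\rm bc}-\beta)-F|\le\eta .
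$$
We may assume $\eta\le1/2$, since otherwise the theorem is trivial. With $t_\pm=t\pm\eta(1+|t|)$,
$$
\mathbb P(F\le t_-)-\eta\le\mathbb P(T_c\le t)\le\mathbb P(F\le t_+)+\eta .
$$
Every $x\in[t_-,t_+]$ satisfies $1+|x|\ge(1+|t|)/2$, and $(1+|x|)\Phi'(x)\le1$ for all $x$. Hence $|\Phi(t_\pm)-\Phi(t)|\le2\eta$. Together with (11), this gives
$$
\sup_t|\mathbb P(T_c\le t)-\Phi(t)|\le Cr+3\eta\le C\delta . \qquad ∎
$$

## 7. Theorem 1 implies Theorem A

Assume the hypotheses of Theorem A. Since $q_x\ge8$ and $1/q_x+1/q\le1/4$, Hölder's inequality gives, for unit vectors $u$,
$$
\|u^\top\Sigma^{-1/2}X\|_8\le K_x,\qquad \|\varepsilon\,u^\top\Sigma^{-1/2}X\|_4\le K_xK_y .
$$
Also $\sigma_c^2\ge\underline\lambda\,|\Sigma^{-1/2}c|^2$. Thus (H) holds for every $c\ne0$ with the same constant
$$
K=K_x\max\{1,K_y/\sqrt{\underline\lambda}\}.
$$

The coefficient $\kappa_c$ of [1] is invariant under the normalization of Section 2. In that normalization its definition reads
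$$
\kappa_c=-n^{-5/2}\binom n2\Big(1+\frac1n\Big)^2\Big(1-\frac1n\Big)\,\mathbb E[\psi_1\psi_2V_1^\top G_2].
$$
The expectation equals $\langle\mathbb E[\psi V],\mathbb E[\psi G]\rangle$. Both vectors have norm at most $C$, by tameness and Cauchy–Schwarz. Hence $|\kappa_c|\le Cn^{-1/2}$ for all $n$ and $d$.

Since $\Phi'''$ is bounded, Theorem 1 gives
$$
\sup_{c\ne0}\sup_t\big|\mathbb P(T_c\le t)-\Phi(t)-\kappa_c\Phi'''(t)\big|\le C\Big(n^{-1/3}+\sqrt{\frac dn}+\frac{d^{3/2}}n\Big).
$$
The right side is at most a constant times the sum of the first three terms in (1), all of which occur in $\epsilon_{n,d}+\eta_{n,d}$. This proves Theorem A. ∎

Corollaries 2 and 3 of [1], on normal approximation and Wald intervals, also follow, without logarithms and without the extra conditions $q_x\ge12$ and $q\ge6$. In particular, the coverage probability of
$$
c^\top\hat\beta_{\rm bc}\pm\Phi^{-1}(1-\alpha/2)\,\hat\sigma_c/\sqrt n
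$$
differs from $1-\alpha$ by at most $C(n^{-1/3}+\sqrt{d/n}+d^{3/2}/n)$.

## References

1. W. Chang, A. K. Kuchibhotla and A. Rinaldo. Inference for projection parameters in linear regression: beyond $d=o(n^{1/2})$. arXiv:2307.00795, 2023.
2. A. K. Kuchibhotla, A. Rinaldo and L. Wasserman. Berry–Esseen bounds for projection parameters and partial correlations with increasing dimension. arXiv:2007.09751, 2020.
3. L. Lin, F. Su, W. Mou, P. Ding and M. J. Wainwright. When is it worthwhile to jackknife? Breaking the quadratic barrier for $Z$-estimators. arXiv:2411.02909, 2024.
4. W. Chang and A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470, 2026.
5. L. Lei and P. Ding. Regression adjustment in completely randomized experiments with a diverging number of covariates. *Biometrika* 108 (2021), 815–828.
6. V. Bentkus, B.-Y. Jing and W. Zhou. On normal approximations to $U$-statistics. *Annals of Probability* 37 (2009), 2174–2199.
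7. L. H. Y. Chen and Q.-M. Shao. Normal approximation for nonlinear statistics using a concentration inequality approach. *Bernoulli* 13 (2007), 581–599.
8. Q.-M. Shao and Z.-S. Zhang. Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. *Annals of Probability* 47 (2019), 61–108.
9. L. H. Y. Chen, L. Goldstein and Q.-M. Shao. *Normal Approximation by Stein's Method.* Springer, 2011.
10. E. Mammen. Bootstrap and wild bootstrap for high dimensional linear models. *Annals of Statistics* 21 (1993), 255–285.
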